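\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\ind}[1]{\I_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
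\newtheorem{proposition}[theorem]{Proposition}

\title[Universality of the derivative martingale]{Universality of the derivative martingale for the ancestral lines of branching Brownian motion in dimension $d\geq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ancestry of a particle picked at a large time in a branching Brownian motion in $\R^d$, by an arbitrary rule that does not look at the past. We prove that the conditional law of its early ancestor is asymptotically a continuous function of its velocity. This holds uniformly over all particles, up to the boundary of the limit shape, where the limit is expressed through the derivative martingale. There are no exceptional directions. The random measure on the sphere that is known to describe the direction of the furthest particle turns out to describe every particle of maximal speed that is chosen using distances to the origin. As an application we find the limiting fixation probabilities of the Brunet--Derrida system started from one particle, and the law of the direction in which its multidimensional version escapes.

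The proofs rest on exchanging nearby particles. This shows that any chosen lineage is dominated, up to a polynomial factor, by a Brownian motion with drift.
\end{abstract}

\maketitle

\section{Introduction}

A branching Brownian motion (BBM) in $\R^d$ starts with one particle at the origin. Each particle diffuses as a standard Brownian motion and is replaced at rate $1$ by two independent copies of itself. Let $\cN_t$ be the population at time $t$. For $j\in\cN_t$ and $r\le t$ we write $j_r$ for the ancestor of $j$ in $\cN_r$, $X_r(j)$ for its position and $D_r(j)=X_r(j)/\|X_r(j)\|$ for its direction. The filtration $(\cG_t)$ records positions and genealogy. We call $X_t(j)/t$ the \emph{velocity} of $j$. In the long run the velocities fill the closed ball $\B$ of radius $\sqrt2$.

The lasting effects of the early history are measured by the additive and derivative martingales
\begin{align*}
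W_t(\lambda)&=\sum_{j\in\cN_t}e^{\lambda\cdot X_t(j)-(1+\|\lambda\|^2/2)t}, &&\lambda\in\R^d,\\
Z_t(\theta)&=\sum_{j\in\cN_t}(\sqrt2t-X_t(j)\cdot\theta)\,e^{\sqrt2(X_t(j)\cdot\theta-\sqrt2t)}, &&\theta\in\S^{d-1}.
\end{align*}
For $v\in\cN_s$, a superscript $v$ restricts these sums to the descendants of $v$. For fixed $\|\lambda\|<\sqrt2$ and fixed $\theta$, all these processes converge almost surely to positive finite limits \cite{LS,Kyp}. So for each $\lambda\in\B$ we can define a random probability on $\cN_s$ by
\[
\nu_\lambda(v)=\frac{W^v_\infty(\lambda)}{W_\infty(\lambda)}\ \text{ if }\|\lambda\|<\sqrt2,\qquad
\nu_{\sqrt2\theta}(v)=\frac{Z^v_\infty(\theta)}{Z_\infty(\theta)}.
\]
Write $\langle f,g\rangle=\int fg\,\dd\sigma$, with $\sigma$ the surface measure of $\S^{d-1}$. Stasi\'nski, Berestycki and Mallein \cite[Theorem 1.3]{SBM} proved that almost surely $Z_t(\theta)$ converges for almost every $\theta$, that $0<\langle Z_\infty,1\rangle<\infty$, and that for bounded measurable $f$
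\begin{equation}\label{eq:SBM}
\lim_{t\to\infty}\langle Z_t,f\rangle=\langle Z_\infty,f\rangle\quad\text{a.s.}
\end{equation}
They predicted that $\mu(A)=\langle Z_\infty,\I_A\rangle/\langle Z_\infty,1\rangle$ is the conditional law of the direction of the furthest particle given the early history. Berestycki, Kim, Lubetzky, Mallein and Zeitouni \cite{BKLMZ}, building on \cite{KLZ}, confirmed this for sets with $\sigma(\partial A)=0$, by proving convergence of the extremal process. In dimension one the ancestors of the extremal particles are likewise known to be sampled from the derivative martingale \cite{BH,Mal}.

\medskip

Suppose now that we single out a particle in some other way. It could be the one that stays closest to the front over a long period, or the one whose descendants take over once competition is switched on. Is its ancestry still governed by $Z_\infty$? The results above do not apply, since such a particle is in general far from extremal. There is also a reason for doubt when $d\ge2$. Graham, Mytnik and Ryzhik \cite{GMR} showed that $Z_\infty$ is then nowhere locally bounded, and a rule is free to aim at the directions where it is singular. The purpose of this article is to answer the question for all rules at once.

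Let $\cX_t$ be the unlabelled set of positions occupied at time $t$. Each point of $\cX_t$ is the root of a subtree of descendants, with their trajectories. We call a random particle $U\in\cN_t$ an \emph{anonymous choice} if its position is a measurable function of this forest, indexed by $\cX_t$, and of randomness independent of the BBM. We call it a \emph{radial choice} if its norm is a function of the same data with all positions replaced by their norms. Thus a rule may use the present and the entire future, but not the past.

Fix $s\ge0$. For $t>s$, $j\in\cN_t$ and $v\in\cN_s$, let $p_t(j,v)$ be the conditional probability, given $\cG_s$ and $\cX_t$, that the particle sitting at the point $X_t(j)$ descends from $v$. Set $\cT_s=\bigcap_{t>s}\sigma(\cG_s,\cX_r,r\ge t)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a random continuous map $\lambda\mapsto\pi_\lambda$ from the closed ball $\B$ to the probabilities on $\cN_s$ such that, almost surely,
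\[
\lim_{t\to\infty,\ t\in\N}\ \max_{j\in\cN_t}\ \max_{v\in\cN_s}\ \big|p_t(j,v)-\pi_{X_t(j)/t}(v)\big|=0,
\]
where $\pi$ is extended outside $\B$ by projection on $\B$. For each $\lambda\in\B$,
\[
\pi_\lambda(v)=\E\big[\nu_\lambda(v)\mid\cT_s\big]\quad\text{a.s.}
\]
\end{theorem}

This can be read as a random version of the theorem of Ney and Spitzer \cite{NS}, with $\pi$ in the role of the Martin kernel. Inside the ball it agrees with the interpretation of $W_\infty(\lambda)$ as a local density, due to Biggins \cite{Big}. The main difficulty is at the boundary, where $\pi$ is continuous and the convergence is uniform in the direction, although neither is true of $Z$.

\begin{corollary}\label{cor:main}
Let $U^n$ be anonymous choices at times $t_n\to\infty$ whose velocities converge in probability to some $\lambda\in\B$. Then for all $s\ge0$, almost surely for all $v\in\cN_s$,
\[
\lim_{n\to\infty}\P(U^n_s=v\mid\cG_s)=\E[\nu_\lambda(v)\mid\cG_s].
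\]
\end{corollary}

For radial choices the direction is left free, and its law is universal too.

\begin{theorem}\label{thm:radial}
Let $U^n$ be radial choices at times $t_n\to\infty$ such that $\|X_{t_n}(U^n)\|/t_n\to\sqrt2$ in probability. Then for all $s\ge0$ and every Borel set $A\subset\S^{d-1}$, almost surely for all $v\in\cN_s$,
\begin{equation}\label{eq:radial}
\lim_{n\to\infty}\P\big(U^n_s=v,\ D_{t_n}(U^n)\in A\mid\cG_s\big)
=\E\bigg[\frac{\langle Z^v_\infty,\I_A\rangle}{\langle Z_\infty,1\rangle}\,\bigg|\,\cG_s\bigg].
\end{equation}
In particular $\lim_{s\to\infty}\lim_{n\to\infty}\P(D_{t_n}(U^n)\in A\mid\cG_s)=\mu(A)$ almost surely.
\end{theorem}

The furthest particle is one example, so we recover the prediction of \cite{SBM} for all Borel sets, without using the extremal process. Other examples are the particle of rank $\lfloor e^{\sqrt t}\rfloor$, and the time-$t$ ancestor of a particle maximising $\min_{t\le r\le 2t}(\|X_r\|-\sqrt2r)$.

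\medskip

Because rules may look into the future, these results apply to interacting systems. We illustrate this with the $N$-BBM of Brunet, Derrida, Mueller and Munier \cite{BDMM}, in the multidimensional form of Berestycki and Zhao \cite{BZ}. Give each particle a score, either linear, $\sco(x)=x\cdot\theta$ with $d\ge1$, or Euclidean, $\sco(x)=\|x\|$ with $d\ge2$. Run the BBM, and whenever a branching brings the number of living particles to $N+1$, kill the one with the lowest score. Eventually all living particles descend from a single $v\in\cN_s$; call this event $F_N(v)$. For the Euclidean score, \cite[Theorem~1.1]{BZ} states that the cloud has diameter $o(t)$ and escapes at positive speed in a random direction $\Theta_N$.

\begin{theorem}\label{thm:NBBM}
Let $s\ge0$ and let $A\subset\S^{d-1}$ be a Borel set. Almost surely, for all $v\in\cN_s$:
\begin{enumerate}[\rm(i)]
\item for the linear score,
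\[
\lim_{N\to\infty}\P(F_N(v)\mid\cG_s)=\E\big[Z^v_\infty(\theta)/Z_\infty(\theta)\mid\cG_s\big];
\]
\item for the Euclidean score, $\P(F_N(v),\,\Theta_N\in A\mid\cG_s)$ converges to the right-hand side of \eqref{eq:radial}. In particular
\[
\lim_{s\to\infty}\lim_{N\to\infty}\P(\Theta_N\in A\mid\cG_s)=\mu(A).
\]
\end{enumerate}
The same limits hold for the ancestor and the direction of a uniformly chosen living particle at any time $T_N$ with $T_N/\log N\to\infty$.
\end{theorem}

So the measure $\mu$, which forms in a time of order one, gives the odds of a competition whose predicted duration is of order $(\log N)^3$ \cite{BDMM}. Sums resembling the derivative martingale are the main tool in the study of BBM with near-critical absorption \cite{BBS} and of the $N$-BBM on that time scale \cite{Mai}. Our proof needs only rough information on the $N$-BBM up to times of order $\log N$.

We treat binary branching only, we give no rate of convergence, and we do not identify the $\sigma$-field $\cT_s$; see \cite{KW} for the latter problem.

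\section{Proof strategy}

Statements such as \eqref{eq:radial} are normally proved by writing down the event that a given particle is selected and estimating its first two moments. This cannot be done for an unspecified rule. We use instead the one property that all rules share: they cannot tell apart the pasts of two particles that are very close to each other. So at any earlier time, the past of the chosen lineage is distributed almost as the past of a uniform particle in the same tiny cell. The related view of a lineage as a walk in the environment of population densities is familiar in population genetics \cite{HN,BCD}.

Every cell holds at least its expected number of particles, up to a polynomial factor. It follows that the chosen lineage avoids any event whose probability is a small enough power of time for Brownian motions with drift. This is not enough to keep it away from the front during one given time interval, and near the front the composition of a cell can be dictated by one recent excursion. It does, however, keep it away from the front during \emph{most} of a large number of consecutive intervals. On such an interval a law of large numbers holds, and it gives the same proportions of ancestors in all the cells corresponding to nearby velocities. Hence two choices with close velocities have close ancestral laws. It then suffices to compute this law for one convenient choice, namely sampling in proportion to the terms of $W_t$ or $Z_t$.

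Section~\ref{sec:line} establishes the exchange property and the domination by Brownian motion with drift. Section~\ref{sec:compare} compares two choices and proves Theorems~\ref{thm:main} and~\ref{thm:radial}. Section~\ref{sec:NBBM} deals with the $N$-BBM.

\section{Trajectory of a chosen particle}\label{sec:line}

Constants $c,C,C_1,\dots$ depend only on $d$, and the times in our estimates are assumed large enough. A quantity is \emph{negligible} if it decays faster than any power of the time parameter. We write $B$ for a standard Brownian motion, $g_t$ for the density of $B_t$, and $\bP_\lambda$ for the law of a Brownian motion $w$ with drift $\lambda$.

\subsection{Moment estimates}

Set
\[
m_t(x)=e^{t-\|x\|^2/2t},\qquad e_\lambda(t,x)=e^{\lambda\cdot x-(1+\|\lambda\|^2/2)t}=\frac{e^{-\|x-t\lambda\|^2/2t}}{m_t(x)}.
\]
Integrating over $\|\lambda-x/t\|\le(1+t)^{-1/2}$ gives, for all $t>0$ and $\|x\|\le2t$,
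\begin{equation}\label{eq:mix}
\frac1{m_t(x)}\le C(1+t)^{d/2}\int_{\|\lambda\|\le3}e_\lambda(t,x)\,\dd\lambda.
\end{equation}
Let $A$ be a Borel set of paths on $[0,t]$. The many-to-one formula \cite{HR} reads $\E\sum_{j\in\cN_t}e_\lambda(t,X_t(j))\ind{X(j)\in A}=\bP_\lambda(A)$. Therefore
\begin{equation}\label{eq:first}
\E\sum_{j\in\cN_t}\frac{\ind{X(j)\in A,\ \|X_t(j)\|\le2t}}{m_t(X_t(j))}\le Ct^{d/2}\sup_{\|\lambda\|\le3}\bP_\lambda(A).
\end{equation}
If all paths of $A$ end in a set $Q$, and $Y$ is the number of $j\in\cN_t$ with $X(j)\in A$, the many-to-two formula \cite{HR} gives
\begin{equation}\label{eq:second}
\E Y^2\le(1+2t\kappa)\,\E Y,\qquad \kappa=\sup_{w\in A,\ r\le t}e^{t-r}\P(w_r+B_{t-r}\in Q).
\end{equation}
To bound $\kappa$ we use the exponential Markov inequality in the direction $\lambda=x/t$. For $\|x\|\le2t$ and $r\le t$ it gives
\begin{equation}\label{eq:gauss}
e^{t-r}\P(\|z+B_{t-r}-x\|\le1)\le e^2\,m_t(x)\,e_{x/t}(r,z).
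\end{equation}
We also recall that a one-dimensional Brownian bridge of length $T$, whose endpoints lie at distances $u,u'>0$ below a line, stays below that line with probability $1-e^{-2uu'/T}$.

Put $t^+=t+t^{-4}$. We call $j\in\cN_t$ \emph{quiet} if it does not branch during $[t,t^+]$. In the sequel $\dagger$ is a cemetery state, and an event concerning a random particle $U$ is understood to include $U\ne\dagger$.

\begin{lemma}\label{lem:crude}
Outside an event of negligible probability,
\begin{enumerate}[\rm(i)]
\item $\|X_r(j)\|\le\sqrt2r+\log^2t$ for all $r\le t$ and $j\in\cN_r$;
\item no lineage moves by more than $\sqrt t\log t$ during $[t-2,t]$, or by more than $1$ during $[t,t^+]$.
\end{enumerate}
Moreover, for any random $U\in\cN_{t+2}\cup\{\dagger\}$,
\begin{equation}\label{eq:quiet}
\int_t^{t+1}\P(U_r\text{ is not quiet})\,\dd r\le Ct^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
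By Doob's inequality for $W(\sqrt2\theta)$, the probability that some particle ever satisfies $X_r\cdot\theta\ge\sqrt2r+y$ is at most $e^{-\sqrt2y}$. Take $y=\frac12\log^2t$ and a set of $Ct^d$ directions over which $\max_\theta x\cdot\theta\ge\|x\|/(1+1/t)$ for all $x$. This proves (i). Part (ii) is a first moment bound.

Let $n(j)$ be the number of branching times on the lineage of $j$. Since $\E\sum_{j\in\cN_t}e^{n(j)}=e^{(2e-1)t}$, Jensen's inequality gives $\E\max_{j\in\cN_t}n(j)\le5t$. The times $r\in[t,t+1]$ at which $U_r$ is not quiet have Lebesgue measure at most $n(U)t^{-4}$, and \eqref{eq:quiet} follows.
\end{proof}

We treat two cases in parallel. In the \emph{full case} we observe $\ob(x)=x$, and the \emph{cells} at time $t$ are the half-open cubes of the grid $t^{-8}\mathbb Z^d$. In the \emph{radial case} we observe $\ob(x)=\|x\|$, and the cells are the shells $\{x:lt^{-8}\le\|x\|<(l+1)t^{-8}\}$, $l=0,1,\dots$. For a cell $Q$ set
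\[
\cC_t(Q)=\{j\in\cN_t: j\text{ is quiet},\ X_{t^+}(j)\in Q\},\qquad m_t(Q)=\sup_{x\in Q}m_t(x).
\]

\begin{lemma}\label{lem:pop}
There is $C_1$ such that, with probability at least $1-Ct^{-2}$, every cell $Q$ satisfies $1\vee\#\cC_t(Q)\ge t^{-C_1}m_t(Q)$.
\end{lemma}

\begin{proof}
First let $T\ge2$, $\|y\|\le\sqrt2T$ and $\lambda=y/T$. Let $Y$ count the particles at time $T$ within distance $1$ of $y$ whose path satisfies $e_\lambda(r,X_r)\le e^3$ for all $r\le T$. As $\|\lambda\|\le\sqrt2$, this constraint holds whenever the path exceeds its chord by at most $1$ in the direction of $\lambda$. The latter has probability at least $1/T$ given the endpoint, so $\E Y\ge cT^{-1-d/2}m_T(y)$. By \eqref{eq:second} and \eqref{eq:gauss}, and since $m_T(y)\ge1$, we have $\E Y^2\le CTm_T(y)\E Y$. The Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\P\big(Y\ge cT^{-1-d/2}m_T(y)\big)\ge cT^{-2-d/2}.
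\end{equation}

Now let $r=(d+6)\log t$ and $T=t-1-r$. The size of $\cN_r$ is geometric with mean $t^{d+6}$. So with probability at least $1-Ct^{-2}$ there are at least $t^{d+4}$ particles at time $r$, all within distance $3r$ of the origin. Condition on $\cG_r$, on this event.

We need only consider the polynomially many cells with $m_t(Q)\ge t^{C_1}$. Fix one, and $x\in Q$ with $m_t(x)\ge m_t(Q)/2$. For $\|z\|\le3r$ we have $m_T(x-z)\ge t^{-C}m_t(Q)$, which exceeds $1$ if $C_1$ is large. Apply \eqref{eq:PZ} independently to each particle of $\cN_r$. Except with negligible probability, at least $t^{-C}m_t(Q)$ particles are within distance $1$ of $x$ at time $t-1$. Each of them, independently, has probability at least $ct^{-8d}$ of not branching before $t^+$ and ending in $Q$. If $C_1$ is large, Chernoff's bound shows that $\#\cC_t(Q)\ge t^{-C_1}m_t(Q)$ except with negligible probability. A union bound ends the proof.
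\end{proof}

\subsection{Exchanging particles}

Fix $s\ge0$. For $t>s$ let $\cX_t$ now denote the set of observed positions $\ob(X_t(j))$, which are almost surely distinct. Let $\cH_t$ be generated by $\cG_s$, by an auxiliary variable independent of the BBM, and by the subtrees issued at time $t$ with their observed trajectories, indexed by $\cX_t$. The family $(\cH_t)$ is decreasing. By the branching property, and the Markov property of $\|B\|$ in the radial case,
\begin{equation}\label{eq:ci}
\cH_t\text{ and }\cG_t\text{ are conditionally independent given }\sigma(\cG_s,\cX_t).
\end{equation}

A \emph{choice at time $t$} is a random $U\in\cN_t\cup\{\dagger\}$ such that $\{U=\dagger\}$ and $\ob(X_t(U))$ are $\cH_t$-measurable. Anonymous and radial choices are choices in the full and radial case respectively, whatever $s$ is. If $U$ is a choice at time $t$ and $s<r<t$, then $U_r$ is a choice at time $r$.

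We also say that $U$ is a \emph{choice at the random time} $\tau\in\N\cup\{\dagger\}$ if, for each integer $t$, the variable equal to $U$ on $\{\tau=t\}$ and to $\dagger$ elsewhere is a choice at time $t$. Then $U_r$, set equal to $\dagger$ unless $\tau\ge r$, is again a choice at time $r$.

For a choice $U$ at time $t^+$ or later, let $Q_t(U)$ be the cell at time $t$ that contains $X_{t^+}(U)$.

\begin{lemma}\label{lem:swap}
Let $t\ge s$ and let $U$ be a choice at time $t^+$. Let $\Phi:\cN_t\to[-1,1]$ be measurable with respect to $\cG_t\vee\cH_{t^+}$, and let $\bar\Phi$ be its average over $\cC_t(Q_t(U))$. Then
\[
\Big|\E\Big[\ind{U_t\text{ is quiet}}\big(\Phi(U_t)-\bar\Phi\big)\Big]\Big|\le Ct^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S\subset\cN_t$ be the set of quiet particles and $\mathcal Y\subset\cX_{t^+}$ the set of their observed positions at time $t^+$. Let $\iota:\mathcal Y\to\mathcal S$ map each position to the particle that occupies it. Set $\mathcal K_0=\sigma(\cG_t,\mathcal S,\mathcal Y,\cX_{t^+})$ and $\mathcal K=\mathcal K_0\vee\cH_{t^+}$. Since $\sigma(\cG_s,\cX_{t^+})\subset\mathcal K_0\subset\cG_{t^+}$, \eqref{eq:ci} shows that $\iota$ has the same conditional law given $\mathcal K$ as given $\mathcal K_0$.

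Given $\cG_t$ and $\mathcal S$, the quiet particles make independent Gaussian steps of variance $h=t^{-4}$, independently of the other particles. So this conditional law gives each bijection $\iota$ a weight proportional to $\prod_{y\in\mathcal Y}G(X_t(\iota y),y)$, where
\[
G(z,y)=e^{z\cdot y/h}\ \text{ (full case)},\qquad G(z,y)=\int e^{y\,z\cdot\theta/h}\sigma(\dd\theta)\ \text{ (radial case)}.
\]
In both cases $\log G(z,\cdot)$ is $\|z\|/h$-Lipschitz. By Lemma~\ref{lem:crude} we may work on the event $\max_j\|X_t(j)\|\le2t$. Exchanging the images of two points $y,y'$ of the same cell then multiplies the weight by $1+O(t\cdot t^{-8}/h)$. As $\Phi$ is $\mathcal K$-measurable,
\[
\big|\E[\Phi(\iota y)-\Phi(\iota y')\mid\mathcal K]\big|\le Ct^{-3}.
\]
Take $y=\ob(X_{t^+}(U))$, which is $\mathcal K$-measurable and belongs to $\mathcal Y$ exactly when $U_t$ is quiet, and average over $y'$.
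\end{proof}

\subsection{Domination by Brownian motion with drift}

\begin{proposition}\label{prop:dom}
There is $C_2$ such that for $t\ge s$, every choice $U$ at time $t+2$ and every Borel set $A$ of paths on $[0,t]$,
\[
\P(X(U)\in A)\le t^{C_2}\sup_{\|\lambda\|\le3}\bP_\lambda(A)+Ct^{-2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:quiet} there is a deterministic $r\in[t,t+1]$ such that $U_r$ fails to be quiet with probability at most $Ct^{-3}$. Apply Lemma~\ref{lem:swap} at time $r$ with $\Phi(j)=\ind{X(j)\in A}$. On the events of Lemmas~\ref{lem:crude} and~\ref{lem:pop}, if $U_r$ is quiet then
\[
\bar\Phi\le Cr^{C_1}\sum_{j\in\cN_{r^+}}\frac{\ind{X(j)\in A,\ \|X_{r^+}(j)\|\le2r^+}}{m_{r^+}(X_{r^+}(j))}.
\]
Take expectations and use \eqref{eq:first}.
\end{proof}

A first consequence is that chosen lineages are straight.

\begin{lemma}\label{lem:straight}
Let $k\ge s$ be an integer, $U$ a choice at a random time $\tau\ge k$, and $V=X_\tau(U)/\tau$. Outside an event of probability at most $C/k$,
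\[
\|X_r(U)-rV\|\le C\sqrt r\log r\quad\text{for all }r\in[k,\tau].
\]
\end{lemma}

\begin{proof}
For each integer $n\ge k$ apply Proposition~\ref{prop:dom} to $U_{n+2}$ and to the set of paths with $\sup_{r\le n}\|w_r-\frac rnw_n\|>\sqrt n\log n$, whose $\bP_\lambda$-probability is negligible and does not depend on $\lambda$. Sum over $n$. Outside an event of probability $C/k$ we get
\[
\|X_r(U)/r-X_n(U)/n\|\le3n^{-1/2}\log n\quad\text{for }k\le n\le\tau-2,\ n/3\le r\le n.
\]
Add these bounds along the times $n_0=\lceil r\rceil$, $n_{l+1}=\min(2n_l,\tau-2)$. The interval $[\tau-2,\tau]$ is handled by Lemma~\ref{lem:crude}(ii), summed over the integer times $t\ge k$.
\end{proof}

\section{Comparison of two choices and uniform convergence}\label{sec:compare}

The main theorems follow from the next proposition, which holds in both the full and the radial case.

\begin{proposition}\label{prop:compare}
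There is a sequence $\varepsilon_k\to0$, depending only on $d$, with the following property. Let $k\ge s$, and let $U,U'$ be choices at the same random time $\tau\ge k^4$ such that
\[
\|\ob(X_\tau(U))-\ob(X_\tau(U'))\|\le\tau/k^2.
\]
Then for every $\cG_s$-measurable set $\cR\subset\cN_s$,
\[
|\P(U_s\in\cR)-\P(U'_s\in\cR)|\le\varepsilon_k.
\]
\end{proposition}

To prove it we fix an integer $M$ and let $k\to\infty$. The terms $o(1)$ may depend on $M$ and $d$, but not on $s,U,U',\cR$. Set
\[
\Delta=\log^2k,\qquad L=k^{1/10},\qquad k_i=k\Delta^{8i}\quad(0\le i\le M).
\]
Note that $k_M+k\le k^2$ for large $k$.

\subsection{Visits to the front}

For $0\le i<M$, we say that scale $i$ is \emph{shallow} for a path $w$ if $\|w_r\|\ge\sqrt2r-L$ for some $r\in[k_i,k_{i+1}]$.

\begin{lemma}\label{lem:shallow}
There is an integer $n$, depending only on $d$, such that the probability that at least $2n$ scales are shallow for $X(U)$ is $o(1)$.
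\end{lemma}

\begin{proof}
Let $A$ be the set of paths on $[0,k^2]$ that have at least $2n$ shallow scales and satisfy $\|w_r\|\le\sqrt2r+L$ throughout. By Lemma~\ref{lem:crude}(i) and Proposition~\ref{prop:dom}, it is enough to bound $\bP_\lambda(A)$ by $k^{-n/3}$ plus a negligible term, uniformly in $\lambda$, and to take $n>6C_2$.

Outside an event of negligible $\bP_\lambda$-probability, $\|w_r-r\lambda\|\le\Delta\sqrt r$ for all $r\in[k,k^2]$. No scale is then shallow unless $\|\lambda\|\ge\sqrt2-2\Delta/\sqrt k$, which we now assume. Put $\theta=\lambda/\|\lambda\|$. On the same event $\|w_r\|\le w_r\cdot\theta+\Delta^2$. So on $A$ the process $\beta_r=w_r\cdot\theta-\sqrt2r$ visits $[-2L,\infty)$ in $2n$ of the scales, and it stays below $L$ until time $k^2$.

Let $\sigma_1$ be the first time after $k$ at which $\beta\ge-2L$, and $\sigma_{l+1}$ the first such time after $\sigma_l+k$. Each scale is longer than $k$, so $\sigma_n\le k_M$. Now $\beta$ is a Brownian motion with drift at least $-2\Delta/\sqrt k$. By the bridge formula, the probability that it rises by less than $3L$ throughout a time $k$ is at most
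\[
\frac{6L}{k}\big(3L+2\Delta\sqrt k+\sqrt k\big)\le k^{-1/3}.
\]
The strong Markov property at $\sigma_1,\dots,\sigma_n$ gives the bound $k^{-n/3}$.
\end{proof}

\subsection{The composition of a cell}

Fix $i<M$, $a=k_i$ and $b\in[k_{i+1}-1,k_{i+1}]$, so that $b/a\sim\Delta^8$. For $\lambda\in\B\setminus\{0\}$ and $\theta=\lambda/\|\lambda\|$, consider the conditions
\begin{equation}\label{eq:good}
\begin{gathered}
\|w_a-a\lambda\|\le\Delta\sqrt a,\qquad\|w_b-b\lambda\|\le\Delta\sqrt b,\\
w_r\cdot\theta<\sqrt2r-L\quad\text{for all }r\in[a,b].
\end{gathered}
\end{equation}
Let $\Gamma\subset\ob(\B)\setminus\{0\}$ be a set of at most $Ck^{2d}$ points that is $k^{-2}$-dense in $\ob(\B)$. For $\gamma\in\Gamma$ we call a path, or a particle of $\cN_b$, \emph{$\gamma$-good} if it satisfies \eqref{eq:good} with $\lambda=\gamma$ in the full case, and with $\lambda=\gamma w_b/\|w_b\|$ in the radial case. A cell $Q$ at time $b$ is \emph{deep} if $m_b(Q)\ge e^{L/2}$. There are polynomially many deep cells.

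\begin{lemma}\label{lem:LLN}
There are $\cG_a$-measurable variables $\varrho_\gamma\in[0,1]$, $\gamma\in\Gamma$, such that with probability $1-o(1)$, uniformly over $\gamma\in\Gamma$ and deep cells $Q$,
\[
\sum_{j\in\cC_b(Q)}\ind{j\text{ is }\gamma\text{-good}}\big(\ind{j_s\in\cR}-\varrho_\gamma\big)=o(\#\cC_b(Q)).
\]
\end{lemma}

The point is that $\varrho_\gamma$ does not depend on $Q$.

\begin{proof}
Let $Y=Y(\gamma,Q,\cR)$ be the number of $\gamma$-good $j\in\cC_b(Q)$ with $j_s\in\cR$.

\emph{Step 1: the conditional mean factorises.} Write $T=b-a$. Let $q_\lambda(z,y)\,\dd y$ be the probability that a Brownian motion with $w_a=z$ satisfies \eqref{eq:good} and $w_b\in\dd y$. Put
\begin{align*}
z'&=z-a\lambda,& u&=\sqrt2a-L-z\cdot\theta,\\
y'&=y-b\lambda,& u'&=\sqrt2b-L-y\cdot\theta.
\end{align*}
Then $q_\lambda(z,y)$ vanishes unless $\|z'\|\le\Delta\sqrt a$, $u>0$, $\|y'\|\le\Delta\sqrt b$ and $u'>0$. Under these conditions it equals $g_T(y-z)(1-e^{-2uu'/T})$. The Gaussian factor is
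\[
g_T(y-z)=g_T(y-a\lambda)\,e^{\lambda\cdot z'}\exp\Big(\frac{2y'\cdot z'-\|z'\|^2}{2T}\Big),
\]
and the last exponent is $O(\Delta^2\sqrt{a/b})=o(1)$.

For the other factor let $\delta=\sqrt2-\|\lambda\|$, so that $u\le\delta a+\Delta\sqrt a$ and $|u'-\delta b|\le2\Delta\sqrt b$. If $\delta\le\Delta^2/\sqrt b$, then $uu'/T=O(\Delta^3\sqrt{a/b})=o(1)$, and the factor is $(1+o(1))2uu'/T$. If $\delta>\Delta^2/\sqrt b$, then $u'/T=(1+o(1))\delta$, and by concavity the factor is $(1+o(1))(1-e^{-2\delta u})$. Hence, uniformly in $\lambda,z,y$,
\[
q_\lambda(z,y)=(1+o(1))\,\phi_\lambda(z)\,\psi_\lambda(y),
\]
where $\phi,\psi\ge0$, and $\psi_\lambda(y)$ is unchanged when the same orthogonal map is applied to $\lambda$ and $y$.

Let $\chi_Q(y)$ be the probability that a particle at $y$ at time $b$ is quiet and lies in $Q$ at time $b^+$. By the many-to-one formula,
\[
\E[Y\mid\cG_a]=e^T\sum_{l\in\cN_a:\,l_s\in\cR}\int q_\lambda(X_a(l),y)\chi_Q(y)\,\dd y,
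\]
with $\lambda=\gamma$ or $\lambda=\gamma y/\|y\|$ according to the case. In the radial case $\chi_Q(y)$ and $\psi_{\gamma y/\|y\|}(y)$ depend only on $\|y\|$, and we integrate in polar coordinates. In both cases we obtain
\begin{equation}\label{eq:factor}
\E[Y\mid\cG_a]=(1+o(1))\,\alpha(\gamma,Q)\,S_\gamma(\cR).
\end{equation}
Here $\alpha(\gamma,Q)$ is deterministic, and $S_\gamma(\cR)$ is the sum, over $l\in\cN_a$ with $l_s\in\cR$, of $\phi_\gamma(X_a(l))$ in the full case and of $\int\phi_{\gamma\theta}(X_a(l))\sigma(\dd\theta)$ in the radial case. We set $\varrho_\gamma=S_\gamma(\cR)/S_\gamma(\cN_s)$, with $0/0=0$.

\emph{Step 2: concentration.} Let $Q$ be deep. The expected number of particles in $Q$ at time $b^+$ is at most $Cb^dm_b(Q)$. Let $Y'$ count the particles counted by $Y$ that also satisfy
\begin{equation}\label{eq:radbar}
\|w_r\|\le\sqrt2r-L/2\quad\text{for all }r\in[a,b].
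\end{equation}
Given $w_a$ and $w_b$, a Brownian path stays within $\Delta\sqrt b$ of its chord on $[a,b]$ except with negligible probability. A good path that does so has $\|w_r-r\lambda\|\le2\Delta\sqrt b$ on $[a,b]$, and this implies \eqref{eq:radbar}. Indeed, this is clear if $\|\lambda\|\le1$. Otherwise $w_r\cdot\theta\ge r/2$, so that $\|w_r\|\le w_r\cdot\theta+4\Delta^2b/a$, and $4\Delta^2b/a\le L/2$. Consequently $\E[Y-Y']/m_b(Q)$ is negligible.

Next, cover $Q$ by $Cb^d$ unit balls centred at points $x\in Q$, and put $\ell=\|x\|/b^+\le2$. For $r\in[a,b]$ and $\|z\|\le\sqrt2r-L/2$,
\[
e_{x/b^+}(r,z)\le\exp\big(-\tfrac12r(\sqrt2-\ell)^2-\tfrac12\ell L\big)\le e^{-L/2},
\]
as one sees by separating $\ell\ge1$ from $\ell<1$. By \eqref{eq:gauss}, the quantity $e^{b^+-r}\P(w_r+B_{b^+-r}\in Q)$ is thus at most $Cb^dm_b(Q)e^{-L/2}$ along paths satisfying \eqref{eq:radbar}. The same bound is trivial for $r\in[b,b^+]$, because $Q$ is deep. Given $\cG_a$, the variable $Y'$ is a sum of independent contributions of the particles of $\cN_a$. Applying \eqref{eq:second} to each of them, after dropping the requirement of being quiet, gives
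\[
\E\,\mathrm{Var}(Y'\mid\cG_a)\le Cb^{2d+1}e^{-L/2}m_b(Q)^2.
\]
Altogether $\E\big|Y-\E[Y\mid\cG_a]\big|/m_b(Q)$ is negligible. By Markov's inequality, a union bound and Lemma~\ref{lem:pop}, with probability $1-o(1)$,
\begin{equation}\label{eq:conc}
\big|Y-\E[Y\mid\cG_a]\big|\le k^{-1}\#\cC_b(Q)
\end{equation}
for all $\gamma$ and all deep $Q$, both for $\cR$ and for $\cN_s$ in place of $\cR$.

\emph{Step 3.} Since $Y(\gamma,Q,\cN_s)\le\#\cC_b(Q)$, the estimates \eqref{eq:factor} and \eqref{eq:conc} first give $\alpha(\gamma,Q)S_\gamma(\cN_s)\le2\#\cC_b(Q)$. They then give
\[
Y(\gamma,Q,\cR)=\varrho_\gamma\,Y(\gamma,Q,\cN_s)+o(\#\cC_b(Q)).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

By Lemma~\ref{lem:shallow}, the expected number of scales that are shallow for $X(U)$ or $X(U')$ is at most $4n+o(1)$. So there is a deterministic scale $i$ that is shallow for one of them with probability at most $4n/M+o(1)$. Let $a=k_i$. By \eqref{eq:quiet} we can choose $b\in[k_{i+1}-1,k_{i+1}]$ such that the probability that $U_b$ or $U_b'$ is not quiet is $o(1)$.

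Let $V,V'$ be the velocities of $U,U'$ at time $\tau$, and let $\gamma$ be a point of $\Gamma$ nearest to $\ob(V)$. It is $\cH_{b^+}$-measurable. By Lemma~\ref{lem:crude}(i), summed over integer times $t\ge k^4$, both $\ob(V)$ and $\ob(V')$ are within $3k^{-2}$ of $\gamma$ outside an event of probability $o(1)$. The two choices now play the same role, and we consider $U$.

Suppose that scale $i$ is not shallow for $w=X(U)$, and that the conclusions of Lemma~\ref{lem:straight} and of Lemma~\ref{lem:crude}(ii) at time $b$ hold. Then $U_b$ is $\gamma$-good. Indeed, the last condition in \eqref{eq:good} holds for every $\theta$. In the full case the first two follow directly from Lemma~\ref{lem:straight}. In the radial case $\|w_b-b\lambda\|=\big|\|w_b\|-b\gamma\big|\le C\sqrt b\log b$. Hence $\|\lambda-V\|\le Cb^{-1/2}\log b$, and so $\|w_a-a\lambda\|\le\Delta\sqrt a$. Moreover $\|w_{b^+}\|\le\sqrt2b-L+1$, so the cell $Q_b(U)$ is deep.

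Apply Lemma~\ref{lem:swap} at time $b$ to
\[
\Phi(j)=\ind{Q_b(U)\text{ is deep}}\ind{j\text{ is }\gamma\text{-good}}\big(\ind{j_s\in\cR}-\varrho_\gamma\big).
\]
Lemma~\ref{lem:LLN} is uniform over $\Gamma$ and over cells, so $\bar\Phi=o(1)$ outside an event of probability $o(1)$. Therefore
\[
\big|\P(U_s\in\cR)-\E[\varrho_\gamma\ind{\tau\ne\dagger}]\big|\le4n/M+o(1).
\]
The same holds for $U'$, with the same variable $\varrho_\gamma$. The two probabilities thus differ by at most $8n/M+o(1)$. Since $M$ is arbitrary and $n$ does not depend on $M$, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We work in the full case, with integer times $t$. Fix a label $v$, and let $p_t(j,v)=0$ if $v\notin\cN_s$. Define
\[
\omega_k=\sup_{t\ge k^4}\max\big\{p_t(j,v)-p_t(j',v):\ j,j'\in\cN_t,\ \|X_t(j)-X_t(j')\|\le t/k^2\big\}.
\]
Given $\epsilon>0$ and $t_0$, let $\tau$ be the largest $t\in[k^4,t_0]$ at which this maximum exceeds $\epsilon$, and $\tau=\dagger$ if there is none. Let $(U,U')$ be a maximising pair at time $\tau$, with ties broken by position. These are choices at the random time $\tau$. By \eqref{eq:ci} and Proposition~\ref{prop:compare},
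\[
\epsilon\,\P(\tau\ne\dagger)\le\E\big[\ind{\tau\ne\dagger}(p_\tau(U,v)-p_\tau(U',v))\big]=\P(U_s=v)-\P(U'_s=v)\le\varepsilon_k.
\]
Letting $t_0\to\infty$ gives $\P(\omega_k>\epsilon)\le\varepsilon_k/\epsilon$. As $\omega_k$ is non-increasing, $\omega_k\to0$ almost surely.

Fix $\lambda\in\B$. Let $\xi_t$ be the probability on $\cN_t$ proportional to $e_\lambda(t,X_t(j))$ if $\|\lambda\|<\sqrt2$, and to $(\sqrt2t-X_t(j)\cdot\theta)_+\,e_\lambda(t,X_t(j))$ if $\lambda=\sqrt2\theta$ (uniform if all these weights vanish). In the second case the positive part is eventually irrelevant, because $W_t(\sqrt2\theta)\to0$ almost surely \cite{LS}. Hence $\xi_t(\{j:j_s=v\})\to\nu_\lambda(v)$ almost surely.

For any $\epsilon>0$, the unnormalised weight of the particles whose velocity is more than $\epsilon$ away from $\lambda$ has exponentially small expectation, by the many-to-one formula. So almost surely $\xi_t$ concentrates on velocities tending to $\lambda$. Finally, by the Markov property,
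\[
\sum_{j\in\cN_t}\xi_t(j)p_t(j,v)=\E\big[\xi_t(\{j:j_s=v\})\mid\cG_s,\cX_r,r\ge t\big].
\]
The variables inside the expectation are bounded and converge almost surely, and the $\sigma$-fields decrease to $\cT_s$. By \cite[Theorem~2]{BD} the right-hand side converges almost surely to $\pi_\lambda(v):=\E[\nu_\lambda(v)\mid\cT_s]$. It follows that almost surely, for every $k$,
\begin{equation}\label{eq:local}
\limsup_{t\to\infty}\max\big\{|p_t(j,v)-\pi_\lambda(v)|:\ \|X_t(j)/t-\lambda\|\le\tfrac12k^{-2}\big\}\le\omega_k,
\end{equation}
and the set of such $j$ is non-empty for large $t$.

Take \eqref{eq:local} simultaneously for all $\lambda$ in a countable dense subset of $\B$. On that subset it gives $|\pi_\lambda(v)-\pi_{\lambda'}(v)|\le2\omega_k$ whenever $\|\lambda-\lambda'\|<\frac12k^{-2}$, so $\pi$ extends continuously to $\B$. Since $\limsup_t\max_j\|X_t(j)\|/t\le\sqrt2$, a finite cover of $\B$ turns \eqref{eq:local} into uniform convergence. Applying \eqref{eq:local} to any other fixed $\lambda$ identifies the extension at $\lambda$ with $\E[\nu_\lambda(v)\mid\cT_s]$. The set $\cN_s$ is finite, so the proof is complete. \qed

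\subsection{Proof of Corollary~\ref{cor:main} and Theorem~\ref{thm:radial}}

We first note that convergence in probability is enough.

\begin{lemma}\label{lem:as}
Let $E_n$ be events determined by independent randomness and by the subtrees issued at time $s+1$, each marked by its starting position and its ancestor in $\cN_s$. If $\P(E_n\mid\cG_s)$ converges in probability, then it converges almost surely.
\end{lemma}

\begin{proof}
Assume $s>0$, as otherwise there is nothing to prove. Given the set of labels $\cN_s$, the conditional probability is a function $f_n(x)$ of the vector $x$ of positions at time $s$, whose law has full support. A change from $x$ to $x'$ is undone by giving the descendants of each particle a constant drift during $[s,s+1]$. By Girsanov's theorem the relative entropy of this modification is $\frac{e-1}2\|x-x'\|^2$. Pinsker's inequality shows that $f_n$ is $1$-Lipschitz. Such functions converge everywhere as soon as they converge in probability.
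\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Replacing $U^n$ by its ancestor at time $\lfloor t_n\rfloor$, which has the same limiting velocity by Lemma~\ref{lem:crude}(ii), we may assume that $t_n\in\N$. By \eqref{eq:ci}, $\P(U^n_s=v\mid\cG_s)=\E[p_{t_n}(U^n,v)\mid\cG_s]$. By Theorem~\ref{thm:main} this converges in $L^1$ to $\E[\pi_\lambda(v)\mid\cG_s]=\E[\nu_\lambda(v)\mid\cG_s]$. Conclude with Lemma~\ref{lem:as}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By rotation invariance, $D_{t_n}(U^n)$ is uniform on the sphere, and $\E\mu$ is the uniform probability. So, approximating $\I_A$ in $L^1(\sigma)$ and using Lemma~\ref{lem:as}, it suffices to prove $L^1$ convergence with a continuous function $f$ in place of $\I_A$. We may then assume $t_n\in\N$ as before.

We first build a radial choice for which the result is known. Attach to $j\in\cN_t$ the measure
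\[
\zeta_{t,j}(\dd\theta)=(\sqrt2t+\log^2t-X_t(j)\cdot\theta)_+\,e_{\sqrt2\theta}(t,X_t(j))\,\sigma(\dd\theta).
\]
Its total mass depends only on $\|X_t(j)\|$. Sampling $j$ in proportion to this mass at time $t_n$ therefore defines a radial choice $\tilde U^n$.

On the event of Lemma~\ref{lem:crude}(i) the positive part can be dropped. Also, the expectation of $W_t(\sqrt2\theta)$ on that event is at most the probability that a one-dimensional Brownian motion stays below $\log^2t$ until time $t$, which is $O(t^{-1/2}\log^2t)$. Hence $\log^2t\int W_t(\sqrt2\theta)\sigma(\dd\theta)\to0$ in probability. Apply \eqref{eq:SBM} to the subtree of $v$, with the test function $f(\theta)e_{\sqrt2\theta}(s,X_s(v))$. We obtain
\[
\sum_{j\in\cN_t:\,j_s=v}\int f\,\dd\zeta_{t,j}\longrightarrow\langle Z^v_\infty,f\rangle\quad\text{in probability}.
\]
By the many-to-one formula, for any $\epsilon>0$ the expected mass of the pairs $(j,\theta)$ with $\|X_t(j)-\sqrt2t\theta\|>\epsilon t$ tends to $0$. So the speed of $\tilde U^n$ tends to $\sqrt2$ in probability, and
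\begin{equation}\label{eq:ref}
\E\big[\ind{\tilde U^n_s=v}f(D_{t_n}(\tilde U^n))\mid\cG_{t_n}\big]\longrightarrow\frac{\langle Z^v_\infty,f\rangle}{\langle Z_\infty,1\rangle}\quad\text{in }L^1.
\end{equation}

Now fix an integer $s'>s$. Apply Proposition~\ref{prop:compare} in the radial case, with $s'$ in place of $s$, taking $\tau=t_n$ if the speeds of $U^n$ and $\tilde U^n$ differ by at most $k^{-2}$ and $\tau=\dagger$ otherwise. Letting $n\to\infty$ and then $k\to\infty$, and using that $\cR$ is arbitrary, we get
\[
\E\sum_{v'\in\cN_{s'}}\big|\P(U^n_{s'}=v'\mid\cG_{s'})-\P(\tilde U^n_{s'}=v'\mid\cG_{s'})\big|\longrightarrow0.
\]
Thus the conditional expectations given $\cG_s$ of $\ind{U^n_s=v}f(D_{s'}(U^n))$ and of $\ind{\tilde U^n_s=v}f(D_{s'}(\tilde U^n))$ differ by a term that vanishes in $L^1$. By Lemma~\ref{lem:straight}, for both choices $\|D_{s'}-D_{t_n}\|\le C\log s'/\sqrt{s'}$ outside an event of probability $C/s'+o(1)$. Letting $s'\to\infty$ and using \eqref{eq:ref} proves \eqref{eq:radial}. The last assertion follows by summing over $v$ and applying L\'evy's martingale convergence theorem.
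\end{proof}

\section{Fixation and direction of escape in the $N$-BBM}\label{sec:NBBM}

In this section ``with high probability'' refers to $N\to\infty$, and \emph{free} particles are those of the underlying BBM, whether living or killed. If the lowest particle branches, we kill its second child. For the linear score we project on $\theta$, and so assume that $d=1$ and $\sco(x)=x$. In both cases the score of a particle is a one-dimensional diffusion.

Let $T_N/\log N\to\infty$, let $J$ be a uniform living particle at time $T_N$, and put $t_N=\frac12\log N$. With high probability $\#\cN_{t_N}\le N$, so that nobody is killed before $t_N$. On this event $J_{t_N}$ is an anonymous choice, and a radial one for the Euclidean score. The main task is to show that its speed tends to $\sqrt2$.

\subsection{Ranks}

We rank the living particles by decreasing score. The first lemma is a two-colour version of the monotone coupling of \cite{BG,BZ}.

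\begin{lemma}\label{lem:mono}
Start the $N$-BBM from $N$ particles. A uniform living particle at any later time descends from the particle of rank $i$ with probability at most $1/i$.
\end{lemma}

\begin{proof}
It is enough to show that this probability is non-increasing in $i$. For finite families of scores, write $R\succeq R'$ if $\#R\ge\#R'$ and the $l$-th largest element of $R$ is at least that of $R'$ for all $l\le\#R'$. Consider two systems $(R,S)$ and $(R',S')$ of $N$ red and blue particles, with inherited colours, such that $R\succeq R'$ and $S'\succeq S$. We couple them so that these relations persist.

Pair $R'$ with the top of $R$ and $S$ with the top of $S'$, in order, and pair the remaining particles of $R$ with the remaining particles of $S'$. Paired particles branch together, and pairs of the first two kinds move so as to keep their order. The pairing is renewed after each branching and killing. Motion and branching preserve the relations. So does killing, except perhaps when the first system loses a red particle, the second loses a blue one, and $\#R=\#R'$. But then
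\[
\min R'\le\min R\le\min S\le\min S'\le\min R',
\]
so that a red and a blue particle are tied at a branching time. This has probability zero.

Now colour red only the particle of rank $i$ in the first system, and only that of rank $i+1$ in the second. We get $\#R\ge\#R'$ at all times.
\end{proof}

Put $\bar m_r(\rho)=\exp(r-\rho_+^2/2r)$. This is non-increasing in $\rho$, and $m_r(x)\le\bar m_r(\rho)$ if $\sco(x)\ge\rho$. For $\rho\le\sqrt2r$, the derivatives of $\log\bar m_r(\rho)$ in $r$ and $\rho$ are at most $2$ in absolute value.

\begin{lemma}\label{lem:rank}
Let $K\ge10$, $\epsilon>0$ and $T=K\log N$. With high probability there are $N$ living particles at time $T$, and their ranked scores satisfy $\bar m_T(\rho_i)\le N^\epsilon i$ for all $i\le N$. In particular $\rho_N\ge T\sqrt{2-4/K}\ge T$ with high probability.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. All the statements below hold with high probability.

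\emph{Step 1: a safe region.} By Doob's inequality, the martingale $\int_{\|\lambda\|\le3}W_r(\lambda)\,\dd\lambda$ never exceeds $\sqrt T$. The integral in \eqref{eq:mix} increases with $\|x\|$, and $m_r(x)=1$ when $\|x\|=\sqrt2r$. Hence
\[
\sum_{j\in\cN_r}\frac1{1\vee m_r(X_r(j))}\le T^{d+1}\quad\text{for all }0<r\le T.
\]
So at most $T^{d+1}(1\vee\bar m_r(\rho))$ free particles have score at least $\rho$ at time $r$. In particular, a particle whose score $\rho$ at time $r\le T$ satisfies $\bar m_r(\rho)\le N^{1-\eta}$ is not killed at that time.

\emph{Step 2: living particles near the top.} Let $T'=T-4\eta\log N$, $t\in\{T',T\}$ and $C_3=C_1+1$. We claim that whenever $\rho\ge0$ and $T^{C_3}\le\bar m_t(\rho)\le N^{1-2\eta}$, at least $T^{-C_3}\bar m_t(\rho)$ living particles have score at least $\rho$ at time $t$.

Apply Lemma~\ref{lem:pop} to the cube containing $(\rho+2,0,\dots,0)$, together with Lemma~\ref{lem:crude}(ii). This gives $cT^{-C_1}\bar m_t(\rho)$ free particles with score at least $\rho$. By \eqref{eq:first} and Markov's inequality, the sum of $1/m_t(X_t(j))$ over the particles that stray by more than $T^{2/3}$ from their chord is at most $T^{-C_3}$. So at most $T^{-C_3}\bar m_t(\rho)$ of our particles stray. The others have score at least $r\rho/t-T^{2/3}$ at each time $r\le t$, and
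\[
\bar m_r(r\rho/t-T^{2/3})\le\bar m_t(\rho)^{r/t}e^{2T^{2/3}}\le N^{1-\eta}.
\]
By Step 1 they are alive, and the claim follows.

\emph{Step 3: the lowest particle.} Define $\rho'$ by $\bar m_{T'}(\rho')=N^{1-2\eta}$. By Step 2 at least $N^{1-3\eta}$ living particles have score at least $\rho'$ at time $T'$. They have more than $N$ free descendants at time $T$, so one of their descendants is killed during $[T',T]$. From then on there are $N$ living particles.

By a first moment bound, no free descendant of the at most $N$ particles living at time $T'$ moves further than $u=C\sqrt\eta\log N$ from its position at time $T'$ during $[T',T]$. At the time of that killing, all living scores are therefore at least $\rho'-u$. At time $T$ they are at least $\rho'-3u$. Hence $\bar m_T(\rho_N)\le N^{1+C\sqrt\eta}$.

Now consider the particle of rank $i$ at time $T$. If $\bar m_T(\rho_i)\le N^{1-2\eta}$, Step 2 gives $\bar m_T(\rho_i)\le T^{C_3}i$. Otherwise Step 2 gives $i\ge T^{-C_3}N^{1-2\eta}$, and Step 3 bounds $\bar m_T(\rho_i)$. In both cases $\bar m_T(\rho_i)\le N^{C\sqrt\eta}i$, and we choose $\eta$ small. The last assertion is the bound $\bar m_T(\rho_N)\le N^2$.
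\end{proof}

\subsection{The surviving lineage}

\begin{lemma}\label{lem:fast}
We have $\sco(X_{t_N}(J))/t_N\to\sqrt2$ in probability. For the Euclidean score, with high probability $\|X_r(J)\|\ge r/8$ for all $r\in[t_N,T_N]$.
\end{lemma}

\begin{proof}
Fix $K\ge10$ and $\epsilon>0$, and let $T=K\log N$. Let $A$ be the set of paths on $[0,T]$ that stray by more than $\epsilon\log N$ from their chord, so that $\bP_\lambda(A)\le CN^{-c\epsilon^2/K}$ for all $\lambda$. By Lemmas~\ref{lem:mono} and~\ref{lem:rank}, for any $\eta>0$, with high probability
\[
\P(J_T=j\mid\cG_T)\le N^\eta/m_T(X_T(j))\quad\text{for all }j\in\cN_T.
\]
Taking $\eta$ small and using \eqref{eq:first} and Lemma~\ref{lem:crude}(i), we get $\P(X(J)\in A)\to0$. The endpoint is controlled by Lemma~\ref{lem:rank}, so with high probability
\begin{equation}\label{eq:early}
\sco(X_r(J))\ge r\big(\sqrt{2-4/K}-2\epsilon\big)\quad\text{for all }r\in[t_N,K\log N].
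\end{equation}
Since $K$ and $\epsilon$ are arbitrary, this and Lemma~\ref{lem:crude}(i) prove the first claim.

For the second claim take $T=10\log N$, and let $\underline\rho_n$ be the lowest living score at time $nT$. By Lemma~\ref{lem:rank} we may assume that there are $N$ living particles at time $T$ and that $\underline\rho_1\ge T$. The norm of a Brownian motion dominates its projection on the initial direction. So, by the one-colour version of the coupling in Lemma~\ref{lem:mono}, the scores after time $nT$ dominate a one-dimensional $N$-BBM started from a single particle at $\underline\rho_n$. Lemma~\ref{lem:rank} then gives
\[
\P(\underline\rho_{n+1}<\underline\rho_n+T\mid\cG_{nT})=o(1),
\]
uniformly in $n$ and in the configuration.

Let $G_n$ be the largest displacement during $[nT,(n+1)T]$ of a free descendant of the particles living at time $nT$. A first moment bound gives $\E[G_n^4\mid\cG_{nT}]\le CT^4$. We have $\underline\rho_{n+1}\ge\underline\rho_n+T-Y_n$, where
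\[
Y_n=(T+G_n)\ind{\underline\rho_{n+1}<\underline\rho_n+T},\qquad\E[Y_n^2\mid\cG_{nT}]=o(T^2).
\]
By Doob's inequality, the martingale $\sum_{l\le n}(Y_l-\E[Y_l\mid\cG_{lT}])/l$ is $o(T)$ in probability, uniformly in $n$. Summation by parts shows that with high probability $\sum_{l\le n}Y_l\le nT/2$ for all $n$, and hence $\underline\rho_n\ge nT/2$ for all $n$.

Also $G_n\le nT/4$ for all $n\ge n_0$, outside an event of probability $Cn_0^{-3}$. On these events every living particle has norm at least $r/8$ at all times $r\ge n_0T$. The earlier times are covered by \eqref{eq:early} with $K=10n_0$, and $n_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NBBM}]
Let $U^N=J_{t_N}$ if $\#\cN_{t_N}\le N$, and let $U^N$ be the particle with the highest score otherwise. For the linear score, Lemma~\ref{lem:fast} and Corollary~\ref{cor:main} give the limit in probability of $\P(J_s=v\mid\cG_s)$.

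For the Euclidean score, Theorem~\ref{thm:radial} applies to $U^N$. The particle $J$ is determined by the genealogy, the norms and independent randomness. Given these, by the skew-product decomposition, the direction along its lineage is a spherical Brownian motion run with the clock $\int\|X_r(J)\|^{-2}\dd r$. By Lemma~\ref{lem:fast} this clock advances by at most $64/t_N$ during $[t_N,T_N]$, with high probability. Thus $D_{T_N}(J)-D_{t_N}(U^N)\to0$ in probability. This gives the limit in probability for $(J_s,D_{T_N}(J))$, tested against continuous functions of the direction.

Now fix $N$. In each unit of time, with probability bounded below uniformly in the configuration, the best particle moves ahead and its descendants replace all the others. So almost surely one of the events $F_N(v)$ occurs. For the Euclidean score the directions of all living particles converge to $\Theta_N$ by \cite[Theorem~1.1]{BZ}. We can therefore choose $T_N$ so large that, with probability at least $1-1/N$, the event $F_N(J_s)$ occurs and, for the Euclidean score, $\|D_{T_N}(J)-\Theta_N\|\le1/N$. The limits in (i) and (ii) follow from those for $J$.

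Both $D_{T_N}(J)$ and $\Theta_N$ are uniform on the sphere, so continuous functions can be replaced by indicators of Borel sets as in the proof of Theorem~\ref{thm:radial}. Finally, on $\{\#\cN_{s+1}\le N\}$ the events under consideration have the form required in Lemma~\ref{lem:as}, and $\P(\#\cN_{s+1}>N\mid\cG_s)\to0$ almost surely. Hence all the limits hold almost surely.
\end{proof}

\end{document}
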